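\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\Cset{\mathbb C}
\def\L{\mathcal L}
\def\la{\langle}
\def\ra{\rangle}
\def\a{\mathfrak a}
\def\b{\mathfrak b}
\def\c{\mathfrak c}
\def\d{\mathfrak d}
\def\e{\mathfrak e}
\def\f{\mathfrak f}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\i{\mathfrak i}
\def\j{\mathfrak j}
\def\k{\mathfrak k}
\def\l{\mathfrak l}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\r{\mathfrak r}
\def\s{\mathfrak s}
\def\t{\mathfrak t}
\def\u{\mathfrak u}
\def\v{\mathfrak v}
\def\w{\mathfrak w}
\def\y{\mathfrak y}
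\def\z{\mathfrak z}
\def\ud{\underline d}
\def\ue{\underline e}
\def\wq{\widetilde{\q}}
\def\wQ{\widetilde Q}
\def\Ad{\mathrm{Ad}}
\def\ad{\mathrm{ad}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Span}{Span}

\begin{document}
\title[Regular partitions for arbitrary coisotropic stabilizers]
{Symplectic leaves and regular partitions\\ for arbitrary coisotropic stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Manin triple $(\d,\u,\u')$ induces a Poisson structure on every homogeneous
space $D/Q$ whose stabilizer $\q$ is coisotropic. Lu and Yakimov proved that
orbit intersections partition $D/Q$ into regular Poisson submanifolds when
$[\q,\q]\subset\q^\perp$. We construct a regular partition with no hypothesis on
$\q$. In the complex case its strata are exactly the orbits of symplectic leaves
under the common normalizer of $\u$ and $\u'$. For complex reductive $\d$, we
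find all $\q$ for which the orbit intersections themselves are regular for every
splitting. Finally, we extend the regularity theorem for varieties of Lagrangian
subalgebras beyond the reductive case. Over $\Cset$, the new hypothesis is
equivalent to regularity for an associated Manin triple on six copies of $\d$.
\end{abstract}
\maketitle

\section{Introduction}

Many Poisson structures of Lie theory come from one construction. Let $D$ be a
connected real or complex Lie group whose Lie algebra $\d$ carries a
nondegenerate invariant symmetric bilinear form. Let $\d=\u+\u'$ be a Lagrangian
splitting, that is, a decomposition into complementary Lagrangian subalgebras.
If $Q\subset D$ is a closed subgroup whose Lie algebra $\q$ is coisotropic
($\q^\perp\subset\q$), then the $r$-matrix of the splitting induces a Poisson
structure $\Pi$ on $D/Q$. The same is true for the variety $\L(\d)$ of
Lagrangian subalgebras of $\d$. Write $U,U'$ for the connected subgroups with
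Lie algebras $\u,\u'$, and $N(\u),N(\u')$ for the normalizers in $D$.

Lu and Yakimov \cite[Theorem 2.7, Proposition 2.13]{LY} proved that if
\begin{equation}\label{cond}
[\q,\q]\subset\q^\perp
\end{equation}
(and, say, $Q$ is connected), then $\Pi$ has constant rank on each intersection
of an $N(\u)$-orbit with an $N(\u')$-orbit. They deduced the same statement for
$\L(\d)$ when $\d$ is reductive \cite[Theorem 3.2]{LY}. Lu and Mouquin \cite{LM}
later studied the torus orbits of leaves in such intersections, still assuming
\eqref{cond}. The condition excludes partial flag varieties
\cite[Example 2.11]{LY}, for which the standard Poisson structure was treated
separately by Goodearl and Yakimov \cite{GY}. In this paper we remove
\eqref{cond}, and we determine to what extent it was needed.

Our first main result, Theorem \ref{first}, holds for every coisotropic $\q$.
Let $K\subset Q$ be the connected subgroup with Lie algebra $\q^\perp$ and let
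$p\colon D\to D/Q$ be the projection. Then the sets
\[
p\bigl(N(\u)dK\cap N(\u')dK\bigr),\qquad d\in D,
\]
partition $D/Q$ into regular Poisson submanifolds, and the symplectic leaves are
the connected components of the sets $p(UdK\cap U'dK)$. The space of strata is
homeomorphic to an explicit open subset of a double coset space. In the complex
case each stratum is a single orbit of leaves under $N(\u)\cap N(\u')$, so no
finer partition into invariant complete Poisson submanifolds exists.

Our second main result, Theorem \ref{second}, lists all coisotropic subalgebras
of a complex reductive $\d$ for which the conclusion of Lu and Yakimov holds for
every splitting. If $\q$ contains no simple ideal of $\d$, the answer is that
\eqref{cond} is necessary as well as sufficient. Otherwise there are further
cases, governed by the values of the form on the coroots.

In \S\ref{sec-L} we allow arbitrary $\d$, with radical $\r$ and center $\z(\d)$.
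Our third main result, Theorem \ref{third}, shows that the orbit intersections
in $\L(\d)$ are regular whenever
\begin{equation}\label{cond-L}
[\r,[\d,\d]]\subset(\z(\d)\cap\u)+(\z(\d)\cap\u').
\end{equation}
For reductive $\d$ the left side is zero. Over $\Cset$, condition \eqref{cond-L}
is equivalent to the regularity of the orbit intersections in $\L(\e)$, where
$\e$ is a Manin triple built from six copies of $\d$. In particular,
\cite[Theorem 3.2]{LY} is false for general quadratic Lie algebras. The same
Manin triple gives a converse to \cite[Theorem 2.7]{LY} for arbitrary $\d$, see
Proposition \ref{stable}.

The infinitesimal part of Theorem \ref{first} is close to known results. The
leaves of a Poisson homogeneous space are governed by its Drinfeld subalgebra
\cite{Dr,Ka}, and rank formulas for $\Pi$ appear in \cite{LY,LBM,LM}. Our method
is to pass to a Lagrangian subalgebra $\wq$ of the double of $\d$, which is the
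Drinfeld subalgebra of $D/Q$ for the action of $D$. The same relation underlies
the diagonal morphism of Li-Bland and Meinrenken \cite{LBM}. When $K$ is closed,
part 2) of Theorem \ref{first} can also be extracted from
\cite[Corollary 2.9]{LY} applied to this double. Transitivity of a torus on the
leaves of a stratum was known for the standard splitting of $\g\oplus\g$
\cite{EL}, for flag varieties \cite{GY}, and for the families in \cite{LM}. We
know of no earlier converse to the theorems of \cite{LY}.

Two points are left open. We do not compute the number of leaves in
$p(UdK\cap U'dK)$; over $\Cset$ we show that the discrete group $U\cap U'$
permutes them transitively. Also, Theorem \ref{second} and the full converse in
Theorem \ref{third} are proved only over $\Cset$.

Submanifolds and Lie subgroups need not be closed or embedded. A Poisson
submanifold is \emph{complete} if it is a union of symplectic leaves, and
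\emph{regular} if $\Pi$ has constant rank on it. We write $\bar\d$ for $\d$ with
the opposite form, $\n(\l)$ for the normalizer of $\l$ in $\d$, and $\Int(\d)$
for $\Ad(D)$. By an \emph{orbit intersection} we mean the intersection of a
$U$-orbit with a $U'$-orbit, unless other groups are named.

\section{Symplectic leaves of $D/Q$}\label{sec-DQ}

\subsection{The rank of $\Pi$}
Fix a Lagrangian splitting $\d=\u+\u'$. Write $x=x_++x_-$ with $x_+\in\u$ and
$x_-\in\u'$, and set
\[
\omega(x,y)=\la x_+,y\ra=\la x,y_-\ra .
\]
Let $\{x_j\}$ and $\{\xi_j\}$ be dual bases of $\u$ and $\u'$. By definition,
$\Pi$ is the image of $R=\frac12\sum\xi_j\wedge x_j$ under the action of $\d$ on
$D/Q$. It is a Poisson structure by \cite[Theorem 2.3]{LY}. At $\ud=dQ$ the
tangent space is $\d/\Ad_d\q$ and the cotangent space is $\Ad_d\q^\perp$. The
contraction of $R$ with $\xi\in\d$ is $\xi_+-\frac12\xi$. Hence
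\begin{equation}\label{sharp}
\Pi^\sharp_{\ud}(\xi)=\xi_++\Ad_d\q,\qquad \xi\in\Ad_d\q^\perp .
\end{equation}
For a coisotropic subalgebra $\q$, let $\rk(\q)$ be the rank of $\omega$ on
$\q^\perp$. By \eqref{sharp}, the rank of $\Pi$ at $\ud$ is $\rk(\Ad_d\q)$.

The subspace $\q^\perp$ is an ideal of $\q$, and $\c=\q/\q^\perp$ is a quadratic
Lie algebra. For a Lagrangian subalgebra $\l$ of $\d$, let $\rho(\l)$ be the
image of $\l\cap\q$ in $\c$. It is a Lagrangian subalgebra of $\c$. We also have
the Lagrangian subalgebra
\[
\wq=\{(x,y)\in\q\oplus\q\mid x-y\in\q^\perp\}\subset\d\oplus\bar\d .
\]

\begin{lemma}\label{rank}
1) One has
\begin{align*}
\dim\q^\perp-\rk(\q)&=\dim\bigl((\u\oplus\u')\cap\wq\bigr)\\
&=\dim(\u\cap\q^\perp)+\dim(\u'\cap\q^\perp)+\dim(\rho(\u)\cap\rho(\u')).
\end{align*}

2) Let $a,a'\in\Int(\d)$ preserve $\u$ and $\u'$ respectively. If $a'^{-1}a$
preserves $\q$ and acts trivially on $\c$, then $\rk(a\q)=\rk(\q)$.
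\end{lemma}

\begin{proof}
The kernel of $\omega$ on $\q^\perp$ is $\{\xi\in\q^\perp\mid\xi_+\in\q\}$. The
map $\xi\mapsto(\xi_+,-\xi_-)$ identifies it with $(\u\oplus\u')\cap\wq$. The
latter space maps onto $\rho(\u)\cap\rho(\u')$ by $(x,y)\mapsto x+\q^\perp$,
with kernel $(\u\cap\q^\perp)\oplus(\u'\cap\q^\perp)$. This proves 1).

In 2), the automorphism $(1,a'^{-1}a)$ preserves $\wq$, so
$(a,a)\wq=(a,a')\wq$. Since $(a,a')$ preserves $\u\oplus\u'$, the claim follows
from 1).
\end{proof}

\subsection{First main theorem}
The connected subgroup $K$ with Lie algebra $\q^\perp$ is normal in $Q$ and acts
trivially on $\c$. The group
\[
\wQ=\{(q,qk)\mid q\in Q,\ k\in K\}\cong Q\ltimes K
\]
is a Lie subgroup of $D\times D$ with Lie algebra $\wq$. Let $N$ and $N'$ be Lie
subgroups with $U\subset N\subset N(\u)$ and $U'\subset N'\subset N(\u')$. Set
\[
S_{N,N'}(d)=p(NdK\cap N'dK),\qquad S(d)=S_{U,U'}(d).
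\]
Write $[d,d']$ for the double coset $(N\times N')(d,d')\wQ$, and define
\[
\Phi\colon D/Q\longrightarrow (N\times N')\backslash(D\times D)/\wQ,
\qquad \ud\longmapsto[d,d],
\]
where the target has the quotient topology. Finally, let $T=N(\u)\cap N(\u')$,
and let $\Delta(g)$ be the determinant of the endomorphism
$x\mapsto(\Ad_gx)_+$ of $\u$. The group $T$ fixes $R$, so it preserves $\Pi$.

\begin{theorem}\label{first}
Let $Q$ be any closed subgroup of $D$ with coisotropic Lie algebra.

1) The sets $S_{N,N'}(d)$ are the non-empty fibers of $\Phi$. They partition
$D/Q$ into regular complete Poisson submanifolds, and the rank of $\Pi$ on
$S_{N,N'}(d)$ is
\[
\dim(D/Q)-\dim\bigl((\u\oplus\u')\cap\Ad_{(d,d)}\wq\bigr).
\]

2) The symplectic leaves of $\Pi$ are the connected components of the
submanifolds $S(d)$.

3) The map $\Phi$ is continuous and open. Its image consists of those $[d,d']$
for which $d'Kd^{-1}$ meets $N'N$. Thus the space of strata is homeomorphic to
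this open set, and the closure of a stratum $\Phi^{-1}(z)$ is
$\Phi^{-1}(\overline{\{z\}})$.

4) In the complex case, $U\cap U'$ acts transitively on the set of leaves in
$S(d)$, and $S_{N(\u),N(\u')}(d)$ is the $T$-orbit of the leaf through $\ud$.
Moreover, $[d,d']$ lies in the image of $\Phi$ if and only if $\Delta$ does not
vanish identically on $d'Kd^{-1}$.
\end{theorem}

\begin{proof}
We have $[g,g]=[d,d']$ if and only if $g=ndq=n'd'qk$ for some $n\in N$,
$n'\in N'$, $q\in Q$, $k\in K$. Since $K$ is normal in $Q$, this is equivalent to
$\underline g\in p(NdK\cap N'd'K)$. This identifies both the fibers and the image
of $\Phi$.

A point of $S_{N,N'}(d)$ has the form $n\ud$ with $n'^{-1}n\in dKd^{-1}$ for some
$n'\in N'$. By Lemma \ref{rank}, applied to $\Ad_d\q$, the rank of $\Pi$ there
equals its rank at $\ud$ and is given by the stated formula.

The double coset $[d,d]$ is an orbit of a Lie group, hence a weakly embedded
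submanifold of $D\times D$. It is transversal to the diagonal, because
$\u\oplus\u'$ is complementary to the diagonal of $\d\oplus\d$. Its intersection
with the diagonal is therefore a weakly embedded submanifold of $D$, stable under
right multiplication by $Q$. Thus $S_{N,N'}(d)$ is a weakly embedded submanifold
of $D/Q$.

Take now $N=U$ and $N'=U'$. The class of $z\in\d$ is tangent to $S(d)$ at $\ud$
if and only if
\[
(z,z)\in(\u\oplus\u')+\Ad_{(d,d)}\wq .
\]
This holds if and only if $z$ is congruent modulo $\Ad_d\q$ to some $x\in\u$ with
$x\in\u'+\Ad_d\q^\perp$. By \eqref{sharp}, $T_{\ud}S(d)$ is the image of
$\Pi^\sharp_{\ud}$. The same applies at every point of $S(d)$, so each connected
component of $S(d)$ is an open subset of a leaf. These components partition $D/Q$
and leaves are connected, so the components are the leaves. This proves 2). It
also completes the proof of 1), since $S_{N,N'}(d)$ is a union of sets $S(g)$.

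The map $U\times U'\times D\to D\times D$, $(a,a',g)\mapsto(ag,a'g)$, is a
submersion. Hence the union of the double cosets $[g,g]$, with $g$ in an open
subset of $D$, is open. So $\Phi$ is open, and 3) follows.

Assume that $D$ is complex. We have $\Delta(g)\neq0$ if and only if
$\u'+\Ad_g\u=\d$, that is, if and only if $U'gU$ is open. The set
$\{\Delta\ne0\}$ is connected, being the complement of a proper analytic subset.
It is a disjoint union of open double cosets, so it is just one of them. Since
$\Delta$ does not vanish on $N'N$, we get
\begin{equation}\label{cell}
N'N=U'U=\{\Delta\neq0\}.
\end{equation}
This gives the last assertion of 4).

The map $(a,a')\mapsto a'^{-1}a$ is a principal covering $U\times U'\to U'U$ with
group $U\cap U'$. Its pullback
\[
X=\{(a,a',k)\in U\times U'\times K\mid ad=a'dk\}
\]
is a principal covering of $\{k\in K\mid\Delta(dkd^{-1})\ne0\}$. This set contains
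$e$, so it is again connected. Hence $U\cap U'$ acts transitively on the
components of $X$. The map $(a,a',k)\mapsto a\ud$ is a continuous equivariant
surjection $X\to S(d)$, so $U\cap U'$ acts transitively on the leaves in $S(d)$.

Finally, let $n\in N(\u)$ and $n'\in N(\u')$. By \eqref{cell} we can write
$n=a'a$ with $a'\in U'$ and $a\in U$, and then $a'\in T$. Symmetrically, $n'=bb'$
with $b\in U\cap T$ and $b'\in U'$. For $t=a'b\in T$ we find
\[
t^{-1}n=b^{-1}a\in U,\qquad t^{-1}n'=(b^{-1}a'^{-1}b)b'\in U'.
\]
Therefore $S_{N(\u),N(\u')}(d)=T\cdot S(d)$. As $U\cap U'\subset T$, this is the
$T$-orbit of a single leaf.
\end{proof}

\begin{example}
Let $G$ be a complex simple group with opposite Borel subgroups $B,B^-$, and let
$H=B\cap B^-$. Take $D=G\times H$ and $Q=P\times H$ with $P$ parabolic, and use
the splitting of \cite[Example 2.11]{LY}. Then $K$ is the unipotent radical $N_P$
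of $P$. Theorem \ref{first} says that the $H$-orbits of leaves in $G/P$ are the
images of the sets $BgN_P\cap B^-gN_P$. By \cite{GY} these are Lusztig's strata.
The theorem applies in the same way to $G/P_1\times G/P_2$ with any of Delorme's
splittings of $\g\oplus\g$, in particular with the Belavin--Drinfeld splittings.
\end{example}

\subsection{Intersections of orbits}
Translation by $d^{-1}$ carries $\Pi$ to the Poisson structure of the splitting
$\Ad_d^{-1}\u+\Ad_d^{-1}\u'$. So it is enough to study the orbits through $\ue$.
Put $\a=\rho(\u)$ and $\a'=\rho(\u')$.

\begin{proposition}\label{criterion}
Let $Y=N\ue\cap N'\ue$. For a point $n\ue=n'\ue$ of $Y$, where $n\in N$ and
$n'\in N'$, put $q=n'^{-1}n\in Q$.

1) Sending $n\ue$ to the double coset of $q$ gives a bijection from the set of
strata $S_{N,N'}(d)$ in $Y$ onto the set of double cosets in
$(N'\cap Q)\backslash Q/(N\cap Q)K$ that meet $N'N$.

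2) The rank of $\Pi$ at $n\ue$ is
$\dim(U\ue\cap U'\ue)-\dim(\Ad_q\a\cap\a')$.

In particular, $Y$ is regular if and only if $\dim(\Ad_q\a\cap\a')$ is constant
for $q\in Q\cap N'N$.
\end{proposition}

\begin{proof}
We have $\Phi(n\ue)=[e,q]$, and $q$ runs over $Q\cap N'N$. For $q,q_1\in Q$, the
definition of $\wQ$ shows that $[e,q]=[e,q_1]$ if and only if
$q_1\in(N'\cap Q)q(N\cap Q)K$. This proves 1).

For 2), apply Lemma \ref{rank} to the splitting formed by $\Ad_n^{-1}\u=\u$ and
$\Ad_n^{-1}\u'=\Ad_q^{-1}\u'$. The orbits $U\ue$ and $U'\ue$ are transversal, and
their codimensions are $\dim(\u\cap\q^\perp)$ and $\dim(\u'\cap\q^\perp)$. The
formula follows.
\end{proof}

If $Q$ is connected and \eqref{cond} holds, then $Q$ acts trivially on $\c$, and
we recover \cite[Theorem 2.7, Proposition 2.13]{LY}. In that case $Q/K$ is
abelian, and the strata in $Y$ are parametrized by an open subset of the group
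$Q/(N'\cap Q)(N\cap Q)K$.

All our converse statements rest on the next lemma. Its proof adapts the argument
of Duflo and Vergne \cite{DV} for coadjoint stabilizers.

\begin{lemma}\label{obstruction}
If $U\ud\cap U'\ud$ is regular, then
$\rho(\Ad_d^{-1}\u)\cap\rho(\Ad_d^{-1}\u')$ is an abelian subalgebra of $\c$. In
particular, if $U\ue\cap U'\ue$ is regular, then
\begin{equation}\label{obs}
[\xi_+,\eta_+]\in\q^\perp\quad\text{for all }\xi,\eta\in\q^\perp
\text{ with }\xi_+,\eta_+\in\q .
\end{equation}
\end{lemma}

\begin{proof}
We may take $d=e$. Let $x,y\in\a\cap\a'$ and $z\in\c$. Since $U'U$ is open,
Proposition \ref{criterion} shows that $\dim(e^{t\,\ad_z}\a\cap\a')$ is constant
for small $t$. Hence there is a smooth curve $x(t)\in\a$ with $x(0)=x$ and
$e^{t\,\ad_z}x(t)\in\a'$. Differentiating at $t=0$ gives $[z,x]\in\a+\a'$. Thus
$\la z,[x,y]\ra=\la[z,x],y\ra=0$ for all $z$, and $[x,y]=0$. For \eqref{obs},
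note that $\xi_+\equiv-\xi_-$ modulo $\q^\perp$, so the class of $\xi_+$ lies in
$\a\cap\a'$.
\end{proof}

\section{The case of a complex reductive Lie algebra}\label{sec-red}

\subsection{Coisotropic subalgebras}
In this section $\d$ is complex and reductive. We use the following theorem of
Delorme \cite[Theorem 1]{De}, see also \cite[Theorem 3.4]{LY}.

\begin{theorem}[Delorme]\label{delorme}
Every Lagrangian subalgebra of a complex reductive quadratic Lie algebra has the
form $\f+V+\n$. Here $\n$ is the nilradical of a parabolic subalgebra with Levi
factor $\m$, the subspace $V$ lies in the center of $\m$, and $\f$ is the graph
of an isomorphism between two complementary ideals of $[\m,\m]$.
\end{theorem}

\begin{lemma}\label{structure}
Let $\q\subset\d$ be a coisotropic subalgebra.

1) There are a parabolic subalgebra $\p=\m+\n$, a decomposition into ideals
$[\m,\m]=\s\oplus\m_1\oplus\m_2$, an isomorphism $\theta\colon\m_1\to\m_2$ that
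reverses the form, and a coisotropic subspace $\z_0$ of the center $\z$ of $\m$,
such that
\[
\q=\s+\f+\z_0+\n,\qquad \q^\perp=\f+(\z\cap\z_0^\perp)+\n,
\]
where $\f=\{x+\theta x\mid x\in\m_1\}$. In particular, $\s=0$ if and only if
$\q/\q^\perp$ is solvable, if and only if \eqref{cond} holds.

2) Assume that $\s=0$, and put $\q^\flat=\f+\n$. Then
$\n(\q)\subset\z+\q^\flat=(\q^\flat)^\perp$. An element $g\in\Int(\d)$ preserves
$\q$ if and only if it preserves $\q^\flat$, and in that case
$(g-1)(\z+\q^\flat)\subset\q^\flat$.
\end{lemma}

\begin{proof}
1) Apply Theorem \ref{delorme} to $\wq\subset\d\oplus\bar\d$. The parabolic
subalgebra and its Levi factor are direct sums; call their first summands $\p$
and $\m$. The isomorphism in the theorem matches the simple ideals of the Levi
factor in pairs. Let $\s$ be the sum of the simple ideals of $\m$ whose partner
lies in $\bar\d$. The other simple ideals of $\m$ are matched among themselves,
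which defines $\m_1,\m_2$ and $\theta$. The map $\theta$ reverses the form
because $\wq$ is isotropic. Projecting $\wq$ to $\d$ gives the formula for $\q$.
The formula for $\q^\perp$ follows, since $\p^\perp=\n$ and the sum
$\m=\s\oplus\m_1\oplus\m_2\oplus\z$ is orthogonal.

2) The space $\n$ is the set of $\ad$-nilpotent elements of $[\d,\d]$ in the
radical of $\q$, and likewise for $\q^\flat$. So if $g$ preserves $\q$ or
$\q^\flat$, then it lies in the parabolic subgroup of $\Int(\d)$ corresponding to
$\p$. This group preserves $[\m,\m]+\n$ and acts trivially on $(\z+\n)/\n$. As
$\q^\flat=\q\cap([\m,\m]+\n)$, the assertions about $g$ follow. For the same
reason $\n(\q)\subset\p$. Finally, $\f$ is its own normalizer in
$\m_1\oplus\m_2$, so $\n(\q)\subset\z+\q^\flat$.
\end{proof}

\subsection{Second main theorem}
Let $\d$ have even dimension, so that Lagrangian splittings exist. Let $\i$ be
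the sum of the simple ideals of $\d$ contained in $\q$. Put $\d_0=\i^\perp$ and
$\q_0=\q\cap\d_0$, so that $\d=\i\oplus\d_0$ and $\q=\i\oplus\q_0$. Denote the
coroot of a root $\alpha$ by $H_\alpha$. We say that $\i$ and $\d_0$ are
\emph{linked} if
\begin{equation}\label{linked}
\la H_\alpha,H_\alpha\ra+\la H_\beta,H_\beta\ra=0
\end{equation}
for some root $\alpha$ of $\i$ and some root $\beta$ of $\d_0$. This does not
depend on the choice of a Cartan subalgebra.

\begin{theorem}\label{second}
Let $\d$ be complex reductive of even dimension, and let $Q$ be a closed subgroup
of $D$ with coisotropic Lie algebra $\q$. The following are equivalent.

a) For every Lagrangian splitting, all intersections of $N(\u)$-orbits with
$N(\u')$-orbits in $D/Q$ are regular.

b) For every Lagrangian splitting, all intersections of $U$-orbits with
$U'$-orbits in $D/Q$ are regular.

c) One has $[\q_0,\q_0]\subset\q^\perp$, and either $\dim(D/Q)\le1$ or $\i$ and
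$\d_0$ are not linked.
\end{theorem}

\begin{corollary}
If $\q$ contains no simple ideal of $\d$, then a) is equivalent to \eqref{cond}.
If $\d=\g\oplus\bar\g$ with $\g$ simple, then a) holds if and only if either
\eqref{cond} holds or $\dim(D/Q)\le1$.
\end{corollary}

\begin{proof}
In the first case $\i=0$. In the second case the two factors are linked.
\end{proof}

By contrast, $\q=\g\oplus\b\subset\g\oplus\g$ satisfies c) when $\b$ is a Borel
subalgebra and both summands carry the Killing form. It does not satisfy
\eqref{cond}.

Clearly a) implies b). We prove here that c) implies a), and in
\S\ref{necessity} that b) implies c).

\begin{proof}[Proof that c) implies a)]
If $\dim(D/Q)\le1$, then $\Pi=0$. So assume that $\i$ and $\d_0$ are not linked.
Apply Lemma \ref{structure} to $\u$, for which $\s=0$. The isomorphism $\theta$
sends coroots to coroots and reverses the form. It therefore cannot match a
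simple ideal lying in $\i$ with one lying in $\d_0$. Hence
$\u^\flat=(\u^\flat\cap\i)+(\u^\flat\cap\d_0)$, and similarly for $\u'$.

Let $a,a'\in\Int(\d)=\Int(\i)\times\Int(\d_0)$ preserve $\u$ and $\u'$
respectively, and assume that $a\q=a'\q$. Let $a_0,a_0'$ be their components in
$\Int(\d_0)$. These preserve $\u^\flat$ and $\u'^\flat$, hence $\u$ and $\u'$ by
Lemma \ref{structure}. The element $a_0'^{-1}a_0$ preserves $\q_0$. By the same
lemma, applied to $\q_0\subset\d_0$, it acts trivially on $\q_0/\q^\perp$, and so
on $\c$. Lemma \ref{rank} now gives $\rk(a\q)=\rk(a_0\q)=\rk(\q)$. This argument
applies to every conjugate of $\q$, which proves a).
\end{proof}

\subsection{Construction of non-regular intersections}\label{necessity}
Assume that c) fails. Write $\q_0=\s+\f+\z_0+\n$ as in Lemma \ref{structure},
applied inside $\d_0$. Choose a Cartan subalgebra $\h$ of $\d$ that is the sum of
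$\z$, Cartan subalgebras of $\i$, $\s$ and $\m_1$, and the image of the last one
under $\theta$. Choose root vectors with $[E_\mu,E_{-\mu}]=H_\mu$. Put
$\k=\h\cap\q^\perp$. Then $\h\cap\q=\h\cap\k^\perp$. We begin with four
observations.

\smallskip
(A) \emph{Two isotropic subspaces $I,I'\subset\h$ with $I\cap I'=0$ lie in
complementary Lagrangian subspaces $V,V'$ of $\h$.} Indeed, $\dim\h$ is even.
Choose a Lagrangian subspace of $I^\perp/I$ that meets the isotropic image of
$I'\cap I^\perp$ trivially, and let $V$ be its preimage. Then $V\cap I'=0$.
Repeating the construction for the pair $(I',V)$ gives $V'$.

\smallskip
(B) \emph{For every root $\alpha$ of $\i+\s$ there is $t_\alpha\in\h\cap\q$ such
that $\alpha(t_\alpha)=0$ and both vectors $H_\alpha\pm t_\alpha$ are isotropic.}
Indeed, $(\h\cap\q)/\k$ is nondegenerate of even dimension, and $H_\alpha$ is a
non-isotropic vector in it. So the orthogonal complement of $H_\alpha$ is
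nondegenerate and nonzero.

\smallskip
(C) \emph{Let $\gamma$ be a root with $E_\gamma\in\u\cap\q^\perp$ and
$E_{-\gamma}\in\u'$. Put $d=\exp(-E_{-\gamma})$ and
$\dot s=\exp(E_\gamma)\,d\,\exp(E_\gamma)$, which represents the reflection
$s_\gamma$. Then}
\[
\rho(\Ad_d^{-1}\u)=\rho(\Ad_{\dot s}^{-1}\u),\qquad
\rho(\Ad_d^{-1}\u')=\rho(\u').
\]
Indeed, $d\in U'$ and $d\in U\dot sK$, and $K$ acts trivially on $\c$.

\smallskip
(D) \emph{Let $\alpha$ be a root of $\i+\s$, and let $x\in\h\cap\q$ satisfy
$\alpha(x)\ne0$. If the classes of $x$ and $E_{-\alpha}$ lie in
$\rho(\Ad_d^{-1}\u)\cap\rho(\Ad_d^{-1}\u')$, then $U\ud\cap U'\ud$ is not
regular.} This follows from Lemma \ref{obstruction}, because
$[x,E_{-\alpha}]\notin\q^\perp$.

\smallskip
Once a positive system is chosen, $\n_+$ and $\n_-$ will denote the spans of the
positive and of the negative root vectors of $\d$.

\medskip\noindent
\emph{Case 1: $\s\ne0$.}
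No simple ideal of $\s$ is an ideal of $\d$. Hence some root $\alpha$ of $\s$ is
not orthogonal to some root $\gamma$ of $\n$. Changing the sign of $\alpha$ if
necessary, we have $s_\gamma\alpha=\alpha-k\gamma$ with $k\ge1$. The roots
$\alpha$ and $\gamma$ are linearly independent. So we can define a positive system
by a generic real functional $\lambda$ with $0<\lambda(\alpha)<\lambda(\gamma)$.
Then $\alpha$, $\gamma$ and $s_\gamma(-\alpha)$ are positive.

Since $\gamma(H_\alpha)\neq0$, one of the vectors $x=H_\alpha\pm t_\alpha$
satisfies $\gamma(x)\ne0$. The isotropic vectors $x$ and
$s_\gamma x=x-\gamma(x)H_\gamma$ are linearly independent, because $H_\gamma$ is
not isotropic. By (A) there are complementary Lagrangian subspaces
$V\ni s_\gamma x$ and $V'\ni x$ of $\h$. Take
\[
\u=V+\n_+,\qquad \u'=V'+\n_- .
\]
Then (C) applies to $\gamma$. Both $x$ and $E_{-\alpha}$ lie in
$\q\cap\Ad_{\dot s}^{-1}\u\cap\u'$, and $\alpha(x)=2$. By (D), b) fails.

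\medskip\noindent
\emph{Case 2: $\s=0$, $\dim(D/Q)\ge2$, and \eqref{linked} holds for some
$\alpha,\beta$.}
Suppose that $\alpha$ and $\beta$ are simple for a positive system, to be chosen
below. Let $\n_+^\circ$ be the span of the positive root vectors other than
$E_\alpha$ and $E_\beta$. The vector $h_0=H_\alpha-H_\beta$ is isotropic. Given
complementary Lagrangian subspaces $V\ni h_0$ and $V'$ of $\h$, set
\begin{equation}\label{mixed}
\u=V+\Cset(E_\alpha+E_{-\beta})+\Cset(E_{-\alpha}+E_\beta)+\n_+^\circ,
\qquad \u'=V'+\n_- .
\end{equation}
By \eqref{linked}, the relation $V\perp h_0$ means that $\alpha+\beta$ vanishes on
$V$. Also $[E_\alpha+E_{-\beta},E_{-\alpha}+E_\beta]=h_0$, and these two vectors
are orthogonal by \eqref{linked}. Hence $\u$ is a Lagrangian subalgebra. Since
$\u\cap(\h+\n_-)=V$, formula \eqref{mixed} defines a Lagrangian splitting.

\smallskip\noindent
\emph{Case 2a: $\k\neq0$.}
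We first arrange that
\begin{equation}\label{y}
E_\beta+y\in\q^\perp\quad\text{for some }y\in\n_+^\circ .
\end{equation}
Let $\d_\beta$ be the simple ideal of $\d$ containing $E_\beta$. If
$\d_\beta\not\subset\m$, then $\n\cap\d_\beta$ contains root vectors of every
length occurring in $\d_\beta$, since the highest root and the highest short root
have full support. So we may assume that $E_\beta\in\n$, and take $y=0$. If
$\d_\beta\subset\m$, we may assume that $\d_\beta\subset\m_1$, and take
$y=\theta E_\beta$. This is a root vector in another simple ideal of $\d_0$.
Positive systems can be chosen independently in the simple ideals. So in both
cases we can make $\alpha$ and $\beta$ simple and have \eqref{y}.

Next we find $v\in\h\cap\q$ and $k\in\k$ such that $I=\Span(h_0,v)$ is isotropic,
$\alpha(v)=2$, and $v+k\notin I$. Note that $\alpha(\k)=0$, because
$H_\alpha\in\q$. If $h_0\perp\k$, take $v=h_0$ and any nonzero $k\in\k$.
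Otherwise choose $k\in\k$ with $\la k,h_0\ra\neq0$, and take
$v=H_\alpha+t_\alpha+ck$, where $c\in\Cset$ is such that $v\perp h_0$. Then
$v+k\notin I$, because $v+k$ is not orthogonal to $h_0$.

The vector $v+k$ is isotropic. By (A) we can choose $V\supset I$ and $V'\ni v+k$
in \eqref{mixed}. Then $v$ and $E_{-\alpha}+E_\beta+y$ lie in $\u\cap\q$. Modulo
$\q^\perp$ they are congruent to $v+k$ and $E_{-\alpha}$, which lie in
$\u'\cap\q$. By (D) with $d=e$, b) fails.

\smallskip\noindent
\emph{Case 2b: $\k=0$.}
Now $\m_1=0$ and $\z_0=\z$. So $\q_0$ is a Borel subalgebra of $\d_0$,
$\q^\perp=\n$, and $\h\subset\q$. Take the roots of $\n$ as the positive roots of
$\d_0$. We may assume that $\alpha$ and $\beta$ are simple. Since
$\dim\n=\dim(D/Q)\ge2$, there is a simple root $\gamma\ne\beta$ of $\d_0$.

The subspace $\ker\alpha\cap\ker\beta$ of $\h$ is nondegenerate of even dimension,
so it is spanned by isotropic vectors. The root $\gamma$ does not vanish on it.
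Hence it contains an isotropic vector $z$ such that $v=h_0+z$ satisfies
$\gamma(v)\neq0$. The space $I=\Span(h_0,v)$ is isotropic, so it does not contain
$H_\gamma$. Therefore it does not contain $x=s_\gamma v$. By (A) we can choose
$V\supset I$ and $V'\ni x$ in \eqref{mixed}.

Observation (C) applies to $\gamma$. We have $x\in\Ad_{\dot s}^{-1}\u\cap\u'$ and
$\alpha(x)=2$. Since $s_\gamma\beta$ is positive,
\[
\Ad_{\dot s}^{-1}(E_{-\alpha}+E_\beta)\in E_{-\alpha}+\q^\perp .
\]
Also $E_{-\alpha}\in\u'$. By (D), b) fails. This completes the proof of Theorem
\ref{second}. \qed

\section{The variety of Lagrangian subalgebras of an arbitrary quadratic Lie
algebra}\label{sec-L}

\subsection{A sixfold Manin triple}
Let $\d=\u+\u'$ again be any real or complex Lagrangian splitting. The quadratic
Lie algebra $\t=\d\oplus\bar\d\oplus\d$ has the Lagrangian splitting given by
\[
\v=\{(a,a,u)\mid a\in\d,\ u\in\u\},\qquad
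\v'=\{(u',b,b)\mid b\in\d,\ u'\in\u'\}.
\]
This is one of the polyubles of Fock and Rosly \cite{FR}, see also \cite{LM2}. The
projection onto $\v$ along $\v'$ is
\begin{equation}\label{proj}
(x,y,z)_+=(x-w_-,\;x-w_-,\;w_+),\qquad w=x-y+z .
\end{equation}
We equip $\e=\t\oplus\bar\t$ with the splitting
$(\v\oplus\v)+(\v'\oplus\v')$. It is the Lie algebra of $E=D^6$. Orbit
intersections in an $E$-space will refer to this splitting.

For a connected closed subgroup $Q\subset D$ with coisotropic Lie algebra, set
\[
Q_E=\{((g,q,h),(g,q',h))\mid g,h\in D,\ q,q'\in Q\}\subset E .
\]
Its Lie algebra $\q_E$ is coisotropic, and
$E/Q_E\cong D\times D\times D/Q\times D/Q$.

\begin{proposition}\label{stable}
All orbit intersections in $E/Q_E$ are regular if and only if
$[\q,\q]\subset\q^\perp$.
\end{proposition}

\begin{proof}
We have $\q_E/\q_E^\perp\cong\c\oplus\c$ as Lie algebras, so the condition is
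sufficient by Proposition \ref{criterion}. Conversely, for $x\in\q$ let
$\xi=(x,0,-x)\in\t$. Then $(\xi,\xi)\in\q_E^\perp$. By \eqref{proj},
$\xi_+=(x,x,0)$, so $(\xi,\xi)_+\in\q_E$. The second coordinate of \eqref{obs}
gives $[\q,\q]\subset\q^\perp$.
\end{proof}

Thus, for Lie algebras admitting a splitting, \eqref{cond} is the weakest
hypothesis that implies regularity, holds for Lagrangian subalgebras, and is
preserved by direct sums and by changing the sign of the form.

\subsection{Third main theorem}
The $D$-orbit of $\l\in\L(\d)$ is $D/N(\l)$. An element $x\in\d$ normalizes $\l$
if and only if $\la[x,\l],\l\ra=0$. Hence
\begin{equation}\label{nl}
\n(\l)^\perp=[\l,\l].
\end{equation}
Write $\d^{(1)}=[\d,\d]$, so that $(\d^{(1)})^\perp=\z(\d)$, and let $\r$ be the
radical of $\d$.

\begin{theorem}\label{third}
Let $\d=\u+\u'$ be a Lagrangian splitting of a real or complex quadratic Lie
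algebra.

1) If \eqref{cond-L} holds, then every intersection of an $N(\u)$-orbit with an
$N(\u')$-orbit in $\L(\d)$ is regular. The same is then true for $\L(\e)$.

2) If $\d$ is complex and all orbit intersections in $\L(\e)$ are regular, then
\eqref{cond-L} holds.
\end{theorem}

\begin{proof}
1) By \eqref{proj}, condition \eqref{cond-L} passes from $\d$ to $\t$, and so to
$\e$. It is therefore enough to treat $\L(\d)$. Complexification preserves
\eqref{cond-L} and all ranks, and $\Int(\d)\subset\Int(\d_\Cset)$. So we may
assume that $\d$ is complex.

Since $[\r,\d^{(1)}]$ is central, $\r$ is orthogonal to $[\d^{(1)},\d^{(1)}]$,
which contains a Levi subalgebra $\d_1$ of $\d$. Comparing dimensions gives
$\d_1=\r^\perp$. Thus $\d=\d_1\oplus\r$ is an orthogonal sum of ideals, and
$\Int(\d)=\Int(\d_1)\times\Int(\r)$. Write $g_1$ for the first component of
$g\in\Int(\d)$.

For $X\in\r$ and $x,y\in\d^{(1)}$, condition \eqref{cond-L} gives
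\[
\omega([X,x],y)=\la[X,x]_+,y\ra=0,\qquad
\omega(x,[X,y])=\la x,[X,y]_-\ra=0 .
\]
So $\Int(\r)$ preserves the restriction of $\omega$ to $\d^{(1)}$. By \eqref{nl},
the rank of $\Pi$ on $\L(\d)$ is invariant under $\Int(\r)$.

We claim that if $g$ preserves $\l\in\L(\d)$, then $g_1$ preserves $\l$ and acts
trivially on $\n(\l)/\n(\l)^\perp$. Let $\l_1$ be the projection of $\l$ to
$\d_1$. Its orthogonal complement in $\d_1$ is $\l\cap\d_1$, so $\l_1$ is
coisotropic. The Lie algebra
\[
\l_1/(\l\cap\d_1)\cong\l/(\l\cap\d_1+\l\cap\r)
\]
is a subquotient of $\r$, hence solvable. So part 2) of Lemma \ref{structure}
applies to $\l_1\subset\d_1$. The projection of $\n(\l)$ to $\d_1$ normalizes
$\l_1$. It therefore lies in $\z+\l_1^\flat$, and it follows that
$\l_1^\flat\subset\n(\l)^\perp$. Since $g_1$ preserves $\l_1$, the lemma gives
\[
(g_1-1)\,\n(\l)\subset\l_1^\flat\subset\n(\l)^\perp\subset\l .
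\]
This proves the claim.

Now let $a,a'\in\Int(\d)$ preserve $\u$ and $\u'$ respectively, and assume that
$a\l=a'\l$. By the claim, $a_1$ preserves $\u$, $a_1'$ preserves $\u'$, and
$a_1'^{-1}a_1$ preserves $\n(\l)$ and acts trivially on $\n(\l)/\n(\l)^\perp$. By
Lemma \ref{rank}, $\Pi$ has the same rank at $\l$ and at $a_1\l$. By invariance
under $\Int(\r)$, this is also its rank at $a\l$.

2) Let $\j$ be any isotropic ideal of $\d$. Then $[\j,\j^\perp]=0$, because
$\la[\j,\j^\perp],\d\ra=\la\j^\perp,[\d,\j]\ra=0$. The ideal
$\w=\d\oplus\j^\perp\oplus\d$ of $\t$ is coisotropic, and
$\w^\perp=0\oplus\j\oplus0$ is central in $\w$. Consider
$\l=\widetilde\w\in\L(\e)$. Its normalizer contains the diagonal copy of $\t$. By
\eqref{nl},
\[
\n(\l)^\perp=\{(\xi,\xi)\mid
\xi\in\d^{(1)}\oplus[\j^\perp,\j^\perp]\oplus\d^{(1)}\}.
\]
For $x,w\in\d^{(1)}$ put $\xi=(x,0,w-x)$. Then $(\xi,\xi)\in\n(\l)^\perp$ and
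$(\xi,\xi)_+\in\n(\l)$. By \eqref{proj}, the second coordinate of $\xi_+$ is
$x-w_-$. These elements form a subspace $\y\subset\d$ that contains $x$, $x_+$ and
$x_-$ for every $x\in\d^{(1)}$. Applying \eqref{obs} to $E/N(\l)$, we obtain
\begin{equation}\label{key}
[\y,\y]\subset[\j^\perp,\j^\perp]\qquad\text{for every isotropic ideal }\j .
\end{equation}

Take first $\j=\r\cap\r^\perp$. Then $\j^\perp$ contains $\r$, and by \eqref{key}
it contains every Levi subalgebra. Hence $\j=0$ and
\begin{equation}\label{split}
\d=\r^\perp\oplus\r .
\end{equation}
Next, $\ad(\r)$ is a solvable subalgebra of $\mathfrak{so}(\r)$. Over $\Cset$ it
therefore stabilizes a maximal isotropic subspace $\j$ of $\r$, which is an ideal
of $\d$. The Lie algebra $\j^\perp\cap\r$ contains $\j$ as a central subspace of
codimension at most one, so it is abelian. Thus
$[\j^\perp,\j^\perp]\subset\r^\perp$, and \eqref{key} gives
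\[
\la[\r,\d^{(1)}],\y\ra=\la\r,[\d^{(1)},\y]\ra=0 .
\]
For $y\in[\r,\d^{(1)}]$ and $x\in\d^{(1)}$ it follows that
$\la y_\pm,x\ra=\la y,x_\mp\ra=0$. Hence $y_\pm\in\z(\d)$, which is
\eqref{cond-L}.
\end{proof}

\begin{corollary}
Let $\d$ be a real or complex quadratic Lie algebra with a Lagrangian splitting.

1) If $\d/\z(\d)$ is reductive, then all intersections of $N(\u)$-orbits with
$N(\u')$-orbits in $\L(\d)$ are regular.

2) If $\z(\d)=0$, then all orbit intersections in $\L(\e)$ are regular if and only
if $\d$ is semisimple.
\end{corollary}

\begin{proof}
In 1) we have $[\r,\d]\subset\z(\d)$, so $[\r,\d^{(1)}]=0$ by the Jacobi identity.
In 2), sufficiency follows from Theorem \ref{third}. For necessity, note that the
proof of \eqref{split} works over both fields. Since $\z(\d)=0$, we have
$\d=\d^{(1)}$. Then \eqref{split} gives $\r=[\r,\r]$, so $\r=0$.
\end{proof}

\begin{example}
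Let $\g$ be a complex Lie algebra, and take $\d=\g\ltimes\g^*$ with $\u=\g$ and
$\u'=\g^*$. If $\g$ is nilpotent of class at most $3$, then $[\d,[\d,\d]]$ is
central and is the sum of its intersections with $\u$ and $\u'$. So
\eqref{cond-L} holds. For non-abelian $\g$ this case is not covered by \cite{LY},
since $\n(\g^*)=\d$ violates \eqref{cond}.

Conversely, assume \eqref{cond-L}. Then $\r^\perp$ is semisimple. It is contained
in $\g^*$ because $\g^*\subset\r$, so $\d=\r$. Hence $\g$ is nilpotent of class at
most $3$. For every other $\g$, for instance the non-abelian Lie algebra of
dimension $2$, the variety $\L(\e)$ contains a non-regular orbit intersection.

On the other hand, $U\subset T$ for every $\g$. So $U$ preserves $\Pi$, and the
orbit intersections in $\L(\d)$ itself are always regular. This shows that $\e$
cannot be replaced by $\d$ in part 2) of Theorem \ref{third}.
\end{example}

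\end{document}
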